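\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diver}{div}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\YY}{\mathcal Y}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}

\title[Failure of unique continuation]{A short proof of the failure of unique
continuation for the Monge--Amp\`ere equation}
\author{Claude}
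\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu recently showed that, in every dimension $n\ge3$, two distinct uniformly
convex $C^{1,1}$ functions with the same Monge--Amp\`ere measure can agree on
an open set. We give a short proof of this theorem. The approximate solution is
self-similar, and the model linear equation is solved by a geometric series
with three terms. We also obtain Lu's planar continuation theorem without
smooth approximation.
\end{abstract}
\maketitle

\section{Introduction}

In \cite[\S6.1]{Mooney2018}, Mooney asked whether two-sided bounds on the
density suffice for unique continuation in the Monge--Amp\`ere equation. Denote
by $M_u(E)=|\partial u(E)|$ the Monge--Amp\`ere measure of a convex function
$u$, and suppose that
\begin{equation}\label{eq:question}
 M_u=M_v=f\,dX
\end{equation}
in a connected open set $\Omega\subset\R^n$, with $f$ between two positive
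constants. Can $u-v$ vanish on a nonempty open set without vanishing
identically?

For positive densities of class $C^{1,\alpha}$, Mooney showed that it cannot
\cite{Mooney2015}. For linear elliptic equations with H\"older coefficients in
three variables, counterexamples were found by Pli\'s \cite{Plis1963}, Miller
\cite{Miller1974} and Mandache \cite{Mandache1998}; see \cite[\S2]{KLP} for an
exposition. Lu \cite{Lu} settled Mooney's question. In the plane, continuation
holds.

\begin{theorem}[Lu]\label{thm:lowdim}
Let $u,v$ be Alexandrov solutions of \eqref{eq:question} in a connected open
set $\Omega\subset\R^2$, where $f>0$ and
$f,1/f\in L^\infty_{\mathrm{loc}}(\Omega)$. If the set $\{u=v\}$ has an
interior point, then it is all of $\Omega$.
\end{theorem}

Our main purpose is to give a short proof of the main theorem of \cite{Lu},
which treats the higher dimensions. Let $Q_n(X)=|X|^2/2$, and let $B_{1,+}^n$
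be the half $\{X_1>0\}$ of the unit ball $B_1^n$.

\begin{theorem}[Lu]\label{thm:main}
Let $n\ge3$ and $0<\varepsilon<1$. One can find $u_n,v_n\in C^{1,1}(B_1^n)$
and a measurable function $f_n$ with the following properties.
\begin{enumerate}
\item Almost everywhere, the eigenvalues of $D^2u_n$ and $D^2v_n$ lie in
 $[1-\varepsilon/4,1+\varepsilon/4]$.
\item Both functions equal $Q_n$ on $B_{1,+}^n$, but
 $(u_n-v_n)(t,0,\ldots,0)>0$ whenever $-1<t<0$.
\item $M_{u_n}=M_{v_n}=f_n\,dX$ as Borel measures on $B_1^n$.
\item $|f_n-1|\le\varepsilon$, and $f_n=1$ on $B_{1,+}^n$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Lu]\label{cor:interval}
Let $n\ge3$ and $0<a<b<\infty$. On each bounded domain $\Omega\subset\R^n$,
two distinct uniformly convex $C^{1,1}$ functions satisfy \eqref{eq:question}
with $a\le f\le b$ and coincide on a nonempty open set.
\end{corollary}

We keep the outline of Lu's construction. The solutions have the form
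$Q_3+\psi\pm w$, and $w$ is close to a function of Pli\'s--Miller type, which
oscillates alternately in $x$ and in $y$ with increasing frequency. Errors are
measured in a Fourier algebra. Their high frequencies are removed by changing
$w$, and their low frequencies by giving $\psi$ a shifted frequency. Local
inverses are then patched, and a contraction solves the nonlinear equation.
This scheme is due to Lu.

Most of the work in \cite{Lu} goes into the linear equation. There the
amplitudes of the two waves are frozen on a second, finer family of intervals.
Each low frequency is assigned to a wave for which all unwanted products have
high frequency. Further arguments treat the zero frequency, a vanishing
amplitude and a small amplitude.

Two observations replace these steps. First, the unwanted products need not be
avoided. Where the wave in $x$ has full amplitude, we use that wave alone. The
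other waves do not depend on $x$, so the absolute value of the $x$-frequency of
the error grows by at least one with each correction. After three corrections
no error is left (Lemma~\ref{lem:inverse}). The other waves may have any size
and any dependence on the remaining variables, so their amplitudes are neither
frozen nor divided into cases. Second, the theorem allows $w$ to vanish to
finite order at the interface. We therefore take a power as its amplitude and a
geometric sequence of frequencies. The linear problem is then self-similar, and
one cutoff estimate on one slab (Lemma~\ref{lem:cutoff}) controls all the
linear errors.

Section~\ref{sec:pre} lists the classical facts that we use.
Section~\ref{sec:plane} proves Theorem~\ref{thm:lowdim} and is not needed
afterwards. Sections~\ref{sec:three}--\ref{sec:nonlinear} construct $\psi$ and
$w$, and Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}. No result
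of \cite{Lu} is assumed.

\section{Preliminaries}\label{sec:pre}

\subsection{Two planar theorems}
The following results enter only in Section~\ref{sec:plane}.

\begin{lemma}[Alexandrov \cite{Alexandrov1942}, Caffarelli
\cite{Caffarelli1991}]\label{lem:regularity}
If $\varphi$ is convex on a convex open subset of $\R^2$ and
$M_\varphi=f\,dX$ with $\Lambda^{-1}\le f\le\Lambda$, then $\varphi$ is
strictly convex and of class $C^1$.
\end{lemma}

\begin{lemma}[Alessandrini--Magnanini {\cite[\S2]{AM1994}}]\label{lem:ucp}
Let $A$ be a measurable symmetric matrix field on a disk in $\R^2$ with
$\Lambda^{-1}I\le A\le\Lambda I$. If a $W^{1,2}_{\mathrm{loc}}$ solution of
$\diver(A\,Dk)=0$ is zero on a nonempty open set, then it is zero on the disk.
\end{lemma}

\subsection{The area formula and two matrix identities}
If $\varphi$ is convex on a ball and $D\varphi$ is Lipschitz and injective,
then the area formula \cite[Theorem~3.2.3]{Federer1969} reads
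\begin{equation}\label{eq:area}
 M_\varphi=\det D^2\varphi\,dX.
\end{equation}
Write $A:W=\sum_{i,j} A_{ij}W_{ij}$, and $|A|$ for the operator norm. Symmetric
$3\times3$ matrices satisfy
\begin{gather}
 \det(A+W)-\det(A-W)=2(\cof A:W+\det W),\label{eq:odd}\\
 \cof(I+A)=(1+\tr A)I-A+\cof A.\label{eq:cof}
\end{gather}

\section{Proof of Theorem~\ref{thm:lowdim}}\label{sec:plane}

As in \cite{Lu}, we apply Lemma~\ref{lem:ucp} to a difference of partial
Legendre transforms. The only change is that we read their weak equation
directly from the definition of the Monge--Amp\`ere measure.

Let $U=I_1\times I_2$ be an open square with center $(x_0,y_0)$, and let
$M_\varphi=f\,dX$ in $U$, with $f$ Borel and $\Lambda^{-1}\le f\le\Lambda$. By
Lemma~\ref{lem:regularity}, the map $T_\varphi(x,y)=(\varphi_x(x,y),y)$ is
continuous and injective, hence a homeomorphism onto an open set. Denote its
inverse by $(X_\varphi(p,y),y)$, and put
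\[
 \varphi^*(p,y)=\max_{x\in I_1}\{px-\varphi(x,y)\}
 =pX_\varphi-\varphi(X_\varphi,y),\qquad
 \Phi(x,y)=\int_{x_0}^xf(r,y)\,dr.
\]
Since the maximizer is continuous, $\varphi^*$ is $C^1$, with
$\varphi^*_p=X_\varphi$ and $\varphi^*_y=-\varphi_y(X_\varphi,y)$.

\begin{proposition}\label{prop:weak}
If $O\subset T_\varphi(U)$ is a disk and $\eta\in C_c^\infty(O)$, then
\[
 \int_O\bigl(\Phi(\varphi^*_p,y)\,\eta_p+\varphi^*_y\,\eta_y\bigr)\,dp\,dy=0.
\]
\end{proposition}

\begin{proof}
We write $\mathcal I=\int_U(\eta\circ T_\varphi)f\,dX$ as an iterated Stieltjes
integral in two ways. For fixed $y$, the increasing substitution
$x=X_\varphi(p,y)$ gives
\[
 \mathcal I=\int\Bigl(\int\eta\,d_p\Phi(X_\varphi,y)\Bigr)dy
 =-\int_O\Phi(\varphi^*_p,y)\,\eta_p\,dp\,dy.
\]
Next, the equation $M_\varphi=f\,dX$ says that the injective map $D\varphi$
carries $f\,dX$ to Lebesgue measure $dp\,dq$ on its image. We have
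$D\varphi\circ T_\varphi^{-1}(p,y)=(p,q(p,y))$ with $q=-\varphi^*_y$. Since
$D\varphi$ is strictly monotone, $q$ is strictly increasing in $y$. Hence
\[
 \mathcal I=\int\Bigl(\int\eta\,d_yq\Bigr)dp
 =\int_O\varphi^*_y\,\eta_y\,dp\,dy.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdim}]
It suffices to show that the interior $E$ of $\{u=v\}$ is closed in $\Omega$.
Let $X_0\in\overline E\cap\Omega$, and take a square $U\Subset\Omega$ centered
at $X_0$ and a representative of $f$ as above. By continuity,
$T_u(X_0)=T_v(X_0)$. Let $O\subset T_u(U)\cap T_v(U)$ be a disk about this
point, and put $k=u^*-v^*$. Then $\Phi(u^*_p,y)-\Phi(v^*_p,y)=\alpha k_p$ for a
measurable $\alpha$ with values in $[\Lambda^{-1},\Lambda]$. By
Proposition~\ref{prop:weak}, $\diver(\diag(\alpha,1)Dk)=0$ in $O$. As $k=0$ on
the nonempty open set $O\cap T_u(E\cap U)$, Lemma~\ref{lem:ucp} gives $u^*=v^*$
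in $O$. Differentiating in $p$ gives $X_u=X_v$, and so $u=v$ on $T_u^{-1}(O)$.
Thus $X_0\in E$.
\end{proof}

\section{Construction in dimension three}\label{sec:three}

From now on $X=(t,x,y)$. We place the oscillations in $\{t>0\}$ and reflect at
the end. In view of \eqref{eq:odd}, Theorem~\ref{thm:main} will follow from
this statement.

\begin{proposition}\label{prop:three}
Given $\delta>0$, there exist real functions $\psi,w\in C^{1,1}(\{t<1\})$ that
vanish for $t\le0$, are $C^2$ for $0<t<1$, and there satisfy
$|D^2\psi|+|D^2w|\le\delta$, $w(t,0,0)>0$, and
\begin{equation}\label{eq:exact}
 \cof(I+D^2\psi):D^2w+\det D^2w=0.
\end{equation}
\end{proposition}

Fix nonnegative functions $\theta\in C_c^\infty((-\frac23,\frac23))$ and
$\chi\in C_c^\infty((-1,1))$ with
\[
 \sum_{j\in\Z}\theta(s-j)^2=1\quad(s\in\R),\qquad
 \chi=1\ \text{ on }[-\tfrac23,\tfrac23].
\]
Let $N\ge2$ be an integer, to be chosen large. Every constant $C$ below depends
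on $\theta$ and $\chi$ alone. On $\{t>0\}$ define
\[
 \lambda=\frac t{N^2},\qquad s=N\log\lambda,\qquad
 \theta_j=\theta(s-j),\qquad V_j=\{|s-j|\le1\}.
\]
Functions supported in a slab $V_j$ are extended by zero to $\R^3$. Our waves
will have length scale $\lambda$. Each slab has thickness comparable to
$N\lambda$, and $\lambda$ changes across it by a factor $1+O(1/N)$. The
similarity
\[
 \Gamma(t,x,y)=\e^{1/N}(t,y,x)
\]
satisfies $s\circ\Gamma=s+1$, so it maps $V_j$ onto $V_{j+1}$.

\subsection{Fourier norms}
Let $\A$ be the space of functions $g(X)=\int\e^{\ii\xi\cdot X}d\mu(\xi)$,
where $\mu$ is a finite complex measure on $\R^3$, with the norm
$\norm g=|\mu|(\R^3)$. This is a Banach algebra \cite[\S1.3]{Rudin1962}, with
$\norm{g\tilde g}\le\norm g\norm{\tilde g}$ and $\sup|g|\le\norm g$. Complex
conjugation and invertible affine changes of variables preserve the norm. For
vectors and matrices we add the norms of the entries. Let $\A^2$ consist of the
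$C^2$ functions $z$ with $z,Dz,D^2z\in\A$, normed by
$\norm z_{\A^2}=\norm z+\norm{Dz}+\norm{D^2z}$.

If $b=b(t)$ is $C^2$ and supported in an interval of length $\ell$, then
$\norm b\le C\ell^2\sup|b''|$. Indeed, we may rescale to $\ell=1$, and then
$|\hat b(\tau)|\le C(1+\tau^2)^{-1}\sup|b''|$. The slab $V_0$ has thickness at
most $3N$, and on it $|ds/dt|\le C/N$ and $|d^2s/dt^2|\le C/N^2$. Therefore
\begin{equation}\label{eq:slow}
 \norm{\beta(s)}\le C\norm\beta_{C^2}\qquad\text{if }\supp\beta\subset[-1,1].
\end{equation}
In particular, $\norm{\theta_j}=\norm{\theta_0}\le C$.

Let $\YY$ be the space of real functions $g$ on $\{t>0\}$ with
\[
 \norm g_\YY=\sup_{j\in\Z}\norm{\theta_jg}<\infty.
\]
At each point at most two of the $\theta_j$ are nonzero, so
$\sup|g|\le\sqrt2\norm g_\YY$. Together with the completeness of $\A$, this
shows that $\YY$ is complete. Since $\supp\theta_i$ meets $V_j$ only when
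$|i-j|\le1$,
\begin{equation}\label{eq:sum}
 \Bigl\lVert\sum_jg_j\Bigr\rVert_\YY\le C\sup_j\norm{g_j}
 \qquad\text{if }\supp g_j\subset V_j\text{ for all }j.
\end{equation}
Taking $g_j=(\theta_jg)(\theta_j\tilde g)$ gives
\begin{equation}\label{eq:product}
 \norm{g\tilde g}_\YY\le C\norm g_\YY\norm{\tilde g}_\YY.
\end{equation}

\subsection{The oscillating function}
Set
\[
 h_0=\chi(s)\cos x,\qquad h_j=h_0\circ\Gamma^{-j},\qquad h=\sum_{j\in\Z}h_j.
\]
Thus $h_j$ equals $\chi(s-j)\cos(\e^{-j/N}x)$ for even $j$ and
$\chi(s-j)\cos(\e^{-j/N}y)$ for odd $j$. In particular,
\begin{equation}\label{eq:h}
 h\circ\Gamma=h,\qquad |h|\le C,\qquad h(t,0,0)\ge1.
\end{equation}

The function $w$ will be a multiple of $t^{N^2}(h+z)$ with $z$ small. We
therefore introduce a weighted Hessian and its model on $V_0$:
\[
 Hz=\lambda^2t^{-N^2}D^2(t^{N^2}z),\qquad H_0z=\e^{-t}D^2(\e^tz).
\]
Put $e_t=(1,0,0)$, $L_1z=e_t\otimes Dz+Dz\otimes e_t$ and
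$L_0z=z\,e_t\otimes e_t$. For $b=b(t)$ we have
$D^2(bz)=bD^2z+b'L_1z+b''L_0z$, so
\[
 Hz=\lambda^2D^2z+\lambda L_1z+(1-N^{-2})L_0z,\qquad H_0z=D^2z+L_1z+L_0z.
\]
If $J$ is the matrix that exchanges $x$ and $y$, the chain rule gives
\begin{equation}\label{eq:symmetry}
 H(z\circ\Gamma)=J\bigl((Hz)\circ\Gamma\bigr)J,\qquad
 D^2(\e^{-2/N}\psi\circ\Gamma)=J\bigl((D^2\psi)\circ\Gamma\bigr)J.
\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $\eta$ be $\theta$ or $\chi$. For every $z\in\A^2$,
\[
 \norm{D^2(\eta(s)z)-\eta(s)D^2z}+\norm{H(\eta(s)z)-\eta(s)H_0z}
 \le\frac CN\norm z_{\A^2}.
\]
\end{lemma}

\begin{proof}
Since $ds/dt=1/(N\lambda)$, we have, with $\eta,\eta',\eta''$ evaluated at $s$,
\begin{align*}
 D^2(\eta z)-\eta D^2z
 &=\frac{\eta'}{N\lambda}L_1z+\frac{\eta''-\eta'/N}{N^2\lambda^2}L_0z,\\
 H(\eta z)-\eta H_0z
 &=(\lambda^2-1)\eta\,D^2z
   +\Bigl((\lambda-1)\eta+\frac{\lambda\eta'}N\Bigr)L_1z\\
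 &\qquad+\Bigl(\frac{2\eta'}N+\frac{\eta''-\eta'/N-\eta}{N^2}\Bigr)L_0z.
\end{align*}
As $\lambda=\e^{s/N}$, each of the five coefficients is a function of $s$ with
support in $[-1,1]$ and $C^2$ norm at most $C/N$. Apply \eqref{eq:slow}.
\end{proof}

The matrix $B=H_0(\cos x)$ has trace zero, because $\e^t\cos x$ is harmonic.
The lemma with $z=\cos x$ gives
\begin{equation}\label{eq:wave}
 \norm{Hh_0-\chi(s)B}\le C/N.
\end{equation}
By \eqref{eq:symmetry}, it follows that $\norm{Hh_j}\le C$ and
$\norm{\tr Hh_j}\le C/N$ for all $j$. Hence, by \eqref{eq:sum},
\begin{equation}\label{eq:base}
 \norm{Hh}_\YY\le C,\qquad\norm{\tr Hh}_\YY\le C/N.
\end{equation}

\section{A right inverse for the model operator}\label{sec:model}

The next lemma is the heart of the proof. The matrix $G$ will come from the two
neighbors $h_{\pm1}$ of $h_0$. The third dimension is what allows them to be
independent of $x$.

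\begin{lemma}\label{lem:inverse}
Let $G$ be a real $3\times3$ matrix whose entries lie in $\A$ and do not depend
on $x$. Then the operator
\[
 P_0(\psi,z)=\tr H_0z-(B+G):D^2\psi
\]
has a linear right inverse $R$, from the real elements of $\A$ to the real
elements of $\A^2\times\A^2$, with norm at most $C(1+\norm G)^2$.
\end{lemma}

\begin{proof}
We work with complex functions and take real parts at the end. Write
$\xi=(\tau,m,l)$ and $g_\xi=\e^{\ii\xi\cdot X}$, so that $m$ is the frequency in
$x$. By the definition of $H_0$,
\[
 \tr H_0g_\xi=(1-|\xi|^2+2\ii\tau)g_\xi,\qquad
 B:D^2\psi=\frac12\sum_\pm\e^{\pm\ii x}(\partial_t\pm\ii\partial_x)^2\psi.
\]
Let $\sigma=1$ if $m\ge0$ and $\sigma=-1$ if $m<0$. Define
\[
 S_0g_\xi=
 \begin{cases}
 \bigl(0,\ (1-|\xi|^2+2\ii\tau)^{-1}g_\xi\bigr),&|\xi|\ge2,\\[3pt]
 \bigl(-2(1+|m|+\ii\tau)^{-2}\e^{\ii\sigma x}g_\xi,\ 0\bigr),&|\xi|<2.
 \end{cases}
\]
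The first denominator has modulus at least $\frac34|\xi|^2$ and the second at
least one. These pairs are therefore bounded in $\A^2\times\A^2$, uniformly in
$\xi$. Integration against $d\mu(\xi)$ extends $S_0$ to an operator
$\A\to\A^2\times\A^2$ of norm at most $C$. The error $K=I-P_0S_0$ has norm at
most $C(1+\norm G)$ on $\A$. We claim that $K^3=0$.

If $|\xi|\ge2$, then $Kg_\xi=0$. If $|\xi|<2$, write $S_0g_\xi=(\psi,0)$. Since
$(\partial_t-\ii\sigma\partial_x)\psi=(1+|m|+\ii\tau)\psi$, one of the two terms
in $-B:D^2\psi$ is exactly $g_\xi$, and
\[
 Kg_\xi=\tfrac12\e^{\ii\sigma x}(\partial_t+\ii\sigma\partial_x)^2\psi
        +G:D^2\psi.
\]
As $G$ is independent of $x$, its measure is concentrated on $\{m=0\}$. The two
terms on the right thus have $x$-frequencies $m+2\sigma$ and $m+\sigma$, whose
absolute values are $|m|+2$ and $|m|+1$.

Let $\mathcal F_k\subset\A$ consist of the functions whose measure is
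concentrated on $\{|m|\ge k\}$. We have shown that
$K\mathcal F_k\subset\mathcal F_{k+1}$ and $K\mathcal F_2=\{0\}$. Since
$\mathcal F_0=\A$, the claim follows. Consequently,
\[
 P_0S_0(I+K+K^2)=(I-K)(I+K+K^2)=I.
\]
The coefficients of $P_0$ are real, so we may take
$Rg=\operatorname{Re}S_0(I+K+K^2)g$.
\end{proof}

\section{Patching the local inverses}\label{sec:global}

On $\{t>0\}$ consider the operator
\[
 P(\psi,z)=\tr Hz-Hh:D^2\psi.
\]
An approximate right inverse is all that we need.

\begin{proposition}\label{prop:global}
There is a linear map $S$ that assigns to each $g\in\YY$ a pair $(\psi,z)$ of
real $C^2$ functions on $\{t>0\}$ such that
\begin{gather}
 \norm{D^2\psi}_\YY+\norm{Hz}_\YY+\sup|z|+\sup|\lambda^{-2}\psi|
 \le C\norm g_\YY,\label{eq:S-bound}\\
 \norm{PSg-g}_\YY\le CN^{-1}\norm g_\YY.\label{eq:S-error}
\end{gather}
\end{proposition}

\begin{proof}
The matrix $G=Hh_{-1}+Hh_1$ is independent of $x$, and $\norm G\le C$. Let $R$
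be given by Lemma~\ref{lem:inverse}. For real $r\in\A$, put $(\Psi,Z)=Rr$. On
$\supp\theta_0$ we have $Hh=Hh_0+G$ and $\chi(s)=1$. Since $P_0(\Psi,Z)=r$,
\begin{align*}
 P(\theta_0\Psi,\theta_0Z)-\theta_0r
 &=\tr\bigl(H(\theta_0Z)-\theta_0H_0Z\bigr)
   -\theta_0\bigl(Hh_0-\chi(s)B\bigr):D^2\Psi\\
 &\qquad-(Hh_0+G):\bigl(D^2(\theta_0\Psi)-\theta_0D^2\Psi\bigr).
\end{align*}
By Lemma~\ref{lem:cutoff} and \eqref{eq:wave}, this has norm at most
$C\norm r/N$. The functions $\theta_0\Psi$ and $\theta_0Z$ have norm at most
$C\norm r$, and by the same lemma so do $D^2(\theta_0\Psi)$ and $H(\theta_0Z)$.

We transport this to the other slabs. Given $g\in\YY$, set
$(\Psi_j,Z_j)=R\bigl((\theta_jg)\circ\Gamma^j\bigr)$ and
\[
 \psi_j=\e^{2j/N}(\theta_0\Psi_j)\circ\Gamma^{-j},\qquad
 z_j=(\theta_0Z_j)\circ\Gamma^{-j}.
\]
These functions are supported in $V_j$, where $\e^{j/N}\le C\lambda$. By
\eqref{eq:h} and \eqref{eq:symmetry},
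$P(\psi_j,z_j)=P(\theta_0\Psi_j,\theta_0Z_j)\circ\Gamma^{-j}$. As $\Gamma$
preserves the norm of $\A$, we obtain
\begin{gather*}
 \norm{D^2\psi_j}+\norm{Hz_j}+\sup|z_j|+\sup|\lambda^{-2}\psi_j|
 \le C\norm g_\YY,\\
 \norm{P(\psi_j,z_j)-\theta_j^2g}\le CN^{-1}\norm g_\YY.
\end{gather*}
Let $Sg=\sum_j(\psi_j,z_j)$. Near each point of $\{t>0\}$ at most three terms
are nonzero. Both estimates now follow from \eqref{eq:sum} and
$\sum_j\theta_j^2=1$.
\end{proof}

\section{Solving the nonlinear equation}\label{sec:nonlinear}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Take a real function in $C_c^\infty(\R)$ that equals $t^{N^2-2}$ on $[0,1]$. It
belongs to $\A$, so a small positive multiple $\omega$ of it satisfies
\[
 \norm\omega\le1/N,\qquad \omega(t)=c\,t^{N^2-2}\ \text{ on }[0,1],
 \qquad 0<c\le1.
\]
Multiplication by $\omega$ has norm at most $1/N$ on $\YY$. For $g\in\YY$, let
$(\psi,z)=Sg$ and define
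\begin{gather*}
 w=cN^{-4}t^{N^2}(h+z),\qquad A=D^2\psi,\qquad W=Hh+Hz,\\
 F(g)=\cof(I+A):W+\omega^2\det W.
\end{gather*}
For $0<t<1$ we have $D^2w=\omega W$, so the left side of \eqref{eq:exact} equals
$\omega F(g)$.

\smallskip
\noindent\textbf{Step 1: Solve $F(g)=0$.}
By \eqref{eq:cof},
\begin{align*}
 F(g)-g&=(PSg-g)+(1+\tr A)\tr Hh+\omega^2\det W\\
 &\qquad+(\tr A)(\tr Hz)-A:Hz+\cof A:W.
\end{align*}
The matrices $A$ and $Hz$ are bounded linear functions of $g$ by
\eqref{eq:S-bound}, and products are controlled by \eqref{eq:product}. Consider
the closed ball $\norm g_\YY\le\rho$, where $\rho=N^{-1/2}$. By
\eqref{eq:S-error}, \eqref{eq:base} and the choice of $\omega$, the three terms
in the first line have norm and Lipschitz constant at most $C/N$ on this ball.
Each product in the second line contains at least two entries of $A$ or $Hz$.
That line therefore has norm at most $C\rho^2$ and Lipschitz constant at most
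$C\rho$.

Thus, on the ball, the map $g\mapsto g-F(g)$ has values of norm at most $C/N$
and Lipschitz constant at most $CN^{-1/2}$. For large $N$ it is a contraction
of the ball into itself. Its fixed point satisfies
\[
 F(g)=0,\qquad\norm g_\YY\le C/N.
\]
The corresponding $\psi,w$ solve \eqref{eq:exact} for $0<t<1$. In this region,
\eqref{eq:h}, \eqref{eq:base} and \eqref{eq:S-bound} give
\begin{equation}\label{eq:final}
 |D^2\psi|+|D^2w|+|z|\le C/N,\qquad|\psi|+|w|\le Ct^2.
\end{equation}
Take $N$ so large that also $C/N<\min\{\delta,1\}$. The Hessian bound follows,
and $w(t,0,0)>0$ because $h(t,0,0)\ge1$.

\smallskip
\noindent\textbf{Step 2: Extend by zero.}
Let $0<t<1/2$. Taylor's formula on segments of length $t/2$ starting at
$(t,x,y)$, together with \eqref{eq:final}, gives $|D\psi|+|Dw|\le Ct$. Hence the
extensions of $\psi$ and $w$ by zero to $\{t\le0\}$ are $C^1$. Their gradients
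are Lipschitz on each side of $\{t=0\}$, and therefore on all of $\{t<1\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi,w$ from Proposition~\ref{prop:three} with $\delta=\varepsilon/4$, and
define on $B_1^n$
\begin{align*}
 u_n(X)&=Q_n(X)+(\psi+w)(-X_1,X_2,X_3),\\
 v_n(X)&=Q_n(X)+(\psi-w)(-X_1,X_2,X_3).
\end{align*}
These functions are $C^{1,1}$ and satisfy (1) and (2). In particular, they are
uniformly convex, so their gradients are injective. Off the hyperplane
$\{X_1=0\}$, their Hessian determinants are the $3\times3$ determinants
$\det(I+D^2\psi\pm D^2w)$, evaluated at $(-X_1,X_2,X_3)$. These agree by
\eqref{eq:odd} and \eqref{eq:exact}. Let $f_n$ be their common value, and put
$f_n=1$ on the hyperplane. Then \eqref{eq:area} gives (3). Finally, $f_n=1$ on
$B_{1,+}^n$ and
\[
 1-\varepsilon\le(1-\varepsilon/4)^3\le f_n\le(1+\varepsilon/4)^3
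 \le1+\varepsilon,
\]
which is (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
After a translation, $0\in\Omega\subset\{|X|<L\}$ for some $L$. Use
Theorem~\ref{thm:main} with $\varepsilon=(b-a)/(b+a)$, and let
$\gamma=((a+b)/2)^{1/n}$. The functions $\gamma L^2u_n(X/L)$ and
$\gamma L^2v_n(X/L)$ have the common density $\gamma^nf_n(X/L)\in[a,b]$. They
agree on $\Omega\cap\{X_1>0\}$ and differ on the negative $X_1$-axis near the
origin.
\end{proof}

\end{document}
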